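\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\qu}{/\hspace{-0.1cm}/}
\newcommand{\St}{\mathrm{St}}
\newcommand{\keq}{\kappa^{\mathit{eq}}}

\title[Quantum Kirwan map without vortices]{Quantum Kirwan Map and Quantum Steenrod Operation without Vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xu proved that the Kirwan map of a monotone symplectic reduction $V\qu K$ of a contractible manifold deforms to a ring homomorphism into quantum cohomology, and that this homomorphism has an equivariant extension intertwining the classical and quantum Steenrod operations. We give a short proof of both existence theorems which uses no gauge theory and no convexity at infinity. The key point is that the hypotheses force $H^*(BK;\mb Z)$ to be a polynomial ring. Both maps can then be written down on a basis, and the same formulas describe all maps with these properties.
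\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Quantum Steenrod operations deform the Steenrod powers of a symplectic manifold by counts of holomorphic spheres. They were proposed by Fukaya \cite{Fukaya} and developed by Wilkins \cite{Wilkins} and Seidel--Wilkins \cite{SW}; see \cite{BX, PS} for recent progress. For a monotone reduction $V\qu K$, Xu \cite{Xu} related them to the classical operations on $BK$ through a quantum Kirwan map and a $\mb Z_p$-equivariant extension of it.

In this paper we give a simpler proof of the two main theorems of \cite{Xu}. The original proof counts affine vortices. It rests on their compactness theory \cite{Ziltener}, Fredholm theory \cite{VX} and gluing theory \cite{Xu_glue}, and on a cobordism argument for each theorem. We replace all of this by minimizing the norm of the moment map over one closed subset of $V$, followed by linear algebra.

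\subsection{Assumptions and notations}

A compact connected Lie group $K$ acts on a symplectic manifold $(V,\omega_V)$ with equivariant moment map $\mu$. We identify $\mf k^*$ with $\mf k$ by an invariant inner product. The vector field $\mc X_\eta$ generated by $\eta\in\mf k$ satisfies
\begin{equation}\label{moment}
d\langle\mu,\eta\rangle=\omega_V(\mc X_\eta,\cdot).
\end{equation}
We keep three of the four hypotheses of \cite{Xu}. The fourth, equivariant convexity at infinity, is not needed.

\begin{hyp}\label{hyp1}
{\bf (Regular quotient)} The moment map is proper, and all points of $\mu^{-1}(0)$ have trivial stabilizer.
\end{hyp}

\begin{hyp}\label{hyp2}
{\bf (Contractible target)} The manifold $V$ has the homotopy type of a point.
\end{hyp}

\begin{hyp}\label{hyp3}
{\bf (Equivariant monotonicity)} On $\pi_2^K(V)$, the class $[\omega_V+\mu]$ is a positive multiple of $c_1^K(TV)$.
\end{hyp}

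Thus $M:=V\qu K=\mu^{-1}(0)/K$ is a closed, spherically monotone symplectic manifold, and $H_K^*(V)=H^*(BK)$. Theorems \ref{thma} and \ref{thmb} below are trivial when $M$ is empty, so we assume throughout that $M\neq\emptyset$.

Let $q$ be a variable of degree $2$, and give a sphere of class $d$ the weight $q^{c_1(d)}$. By monotonicity the quantum product $\ast$ is defined on
\[
QH^*(M;\mb Z):=\big(H^*(M;\mb Z)/{\rm Torsion}\big)[q],\qquad QH^*(M;\mb F_p):=H^*(M;\mb F_p)[q].
\]
It is associative and graded commutative, has unit $1$, and reduces to the cup product at $q=0$ (see \cite[Chapter 11]{MS} and \cite{SW}). These rings are subrings of the ones in \cite{Xu}, where Laurent series in $q$ are allowed. One may also keep a separate monomial $q^d$ for each $d\in\pi_2^K(V)$ with $c_1(d)>0$; the proofs do not change.

For a prime $p$ we put
\[
P:=H^*(B\mb Z_p;\mb F_p)=\mb F_p[t,\theta],\qquad |t|=2,\quad|\theta|=1,
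\]
where $\theta^2=t$ if $p=2$ and $\theta^2=0$ otherwise. For an $\mb F_p$-algebra $H$, the notation $H[t,\theta]$ means $H\otimes P$. Linear maps defined on $H$ are extended $P$-linearly without change of notation.

\subsection{Quantum Kirwan map}

In our setting the classical Kirwan map
\[
\kappa_0:H_K^*(V)=H^*(BK)\to H^*(M)
\]
is the pullback by the classifying map of the bundle $\mu^{-1}(0)\to M$. The first theorem contains \cite[Theorem A]{Xu}.

\begin{thma}\label{thma}
Assume Hypotheses \ref{hyp1}--\ref{hyp3}, and let $R$ be $\mb Z$ or $\mb F_p$. Then there is a degree-preserving $R$-linear map
\[
\kappa:H_K^*(V;R)\to QH^*(M;R)
\]
with $\kappa(1)=1$, $\kappa|_{q=0}=\kappa_0$, and
\[
\kappa(a)\ast\kappa(b)=\kappa(a\cup b)\quad\text{for all }a,b\in H_K^*(V;R).
\]
\end{thma}

Such a deformation was conjectured by Salamon (see \cite{Ziltener}). Gaio--Salamon \cite{GS} obtained one by an adiabatic limit argument when $H_K^*(V)$ is generated in degrees below twice the minimal Chern number. Like ours, their map agrees with $\kappa_0$ on generators. Woodward \cite{Woodward} gave an algebro-geometric construction over $\mb Q$. For related Floer-theoretic approaches see \cite{LLL, PT}.

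The difficulty in defining $\kappa$ on generators is to verify the relations among them. Our main observation is that there are no relations to verify.

\begin{thm}\label{thm_poly}
Assume Hypotheses \ref{hyp1} and \ref{hyp2}, with $\mu^{-1}(0)\neq\emptyset$. Then
\[
H^*(BK;\mb Z)=\mb Z[x_1,\dots,x_r]
\]
is a polynomial ring on generators of positive even degree.
\end{thm}

For example, $K$ cannot be $SO(3)\times U(1)$. The closest earlier statement that we know is due to Popov \cite[Lemma 2]{Popov} (see also the introduction of \cite{BGM}): a reductive group which has a representation with a free open orbit is special in the sense of Serre. Our proof follows abelian subgroups which lie in no torus from one stabilizer to another. Reichstein--Youssin \cite{RY} used such subgroups as obstructions in birational geometry. The local analysis of $|\mu|^2$ that we need is modelled on Kirwan's \cite{Kirwan}.

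\subsection{The quantum Steenrod operation and the equivariant quantum Kirwan map}

Let $\Sigma_b$ and $Q\Sigma_b$ be the classical and quantum Steenrod operations attached to a class $b$; they are recalled in Section \ref{section3}. The second theorem contains \cite[Theorem B]{Xu}.

\begin{thma}\label{thmb}
Assume Hypotheses \ref{hyp1}--\ref{hyp3}. Let $p$ be any prime, and let $\kappa$ be any map with the properties in Theorem \ref{thma} for $R=\mb F_p$. Then there is a degree-preserving $\mb F_p$-linear map
\[
\keq:H^*(BK;\mb F_p)\to QH^*(M;\mb F_p)[t,\theta]
\]
such that
\begin{equation}\label{special}
\keq(1)=1,\qquad\keq|_{q=0}=\kappa|_{q=0},\qquad\keq|_{t=\theta=0}=\kappa,
\end{equation}
and, for all $a,b\in H^*(BK;\mb F_p)$,
\begin{equation}\label{intertwine}
Q\Sigma_{\kappa(b)}(\keq(a))=\keq(\Sigma_b(a)).
\end{equation}
\end{thma}

The idea is that \eqref{intertwine} asks for a homomorphism between two modules over $H^*(BK;\mb F_p)[t,\theta]$. A class $b$ acts by $\Sigma_b$ on the source and by $Q\Sigma_{\kappa(b)}$ on the target. Theorem \ref{thm_poly} implies that the source is a free module.

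\begin{rem}
Beyond textbook material, we quote Smith's fixed point theorem, Borel's description of groups without torsion, and the convexity theorem for proper moment maps. These are stated in Section \ref{section2}. We also quote the basic identities for $Q\Sigma$ from \cite{SW}, which hold on every closed monotone manifold and are stated in Section \ref{section3}. No result of \cite{Xu} is used in the proofs.
\end{rem}

\begin{rem}\label{rem_scope}
The theorems of \cite{Xu} assert that certain maps exist, and they are proved here in full. The proof in \cite{Xu} also shows that counts of affine vortices give one such pair of maps. We do not reprove this enumerative interpretation. In particular, since our $\keq$ is built from $Q\Sigma$, it is not an independent tool for computing $Q\Sigma$. On the other hand, Theorem \ref{thmb} applies to every $\kappa$, including the one defined by vortices. Moreover, every pair $(\kappa,\keq)$ arises from our formulas by a choice of finitely many initial values (Proposition \ref{prop_all}).
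\end{rem}

\subsection{About the general situation}

Contractibility cannot be dropped from Theorem \ref{thm_poly}, since every $K$ acts freely on $T^*K$ with proper moment map. Our method therefore does not address the conjectures for general targets formulated in \cite{Xu}.

\section{Torsion and quantum Kirwan map}\label{section2}

\subsection{Three classical theorems}

A subgroup of $K$ is called {\bf toral} if it is contained in a torus of $K$.

\begin{thm}[Smith; see {\cite[Chapter III]{Bredon}}]\label{smith}
A finite $p$-group acting smoothly on a contractible manifold has a fixed point.
\end{thm}

\begin{thm}[Borel]\label{borel}
Let $K$ be a compact connected Lie group.
\begin{enumerate}
\item {\rm(\cite{Borel61}; see also \cite[Theorem 1.1]{KN})} If every subgroup of $K$ of the form $(\mb Z_p)^k$ is toral, then $H^*(K;\mb Z)$ has no $p$-torsion.
\item {\rm(\cite[\S7 and \S19]{Borel53})} If $H^*(K;\mb Z)$ has no torsion, then $H^*(BK;\mb Z)$ is a polynomial ring on finitely many generators of positive even degree.
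\end{enumerate}
\end{thm}

Fix a closed Weyl chamber in $\mf k$, and let $\psi(x)$ be the point at which it meets the adjoint orbit of $\mu(x)$. Then $|\psi|=|\mu|$.

\begin{thm}[Convexity; see {\cite[Theorems 2.2 and 4.2(ii)]{Knop}}]\label{convex}
If $V$ is connected and $\mu$ is proper, then $\psi(V)$ is convex and $\psi:V\to\psi(V)$ is an open map.
\end{thm}

We use only the following well-known consequence.

\begin{lemma}\label{lemma_min}
Suppose that $V$ is connected, $\mu$ is proper and $\mu^{-1}(0)\neq\emptyset$. If $\mu(x)\neq0$, then $x$ is not a local minimum of $|\mu|$.
\end{lemma}

\begin{proof}
The segment from $0$ to $\psi(x)$ lies in $\psi(V)$. By openness, the image of any neighborhood of $x$ contains $(1-\epsilon)\psi(x)$ for all small $\epsilon>0$.
\end{proof}

\subsection{Non-toral stabilizers}

\begin{lemma}\label{lemma_kernel}
Let $B\subset K$ be a closed abelian subgroup, let $S\subset B$ be a torus, and let $\chi:B\to U(1)$ be a character which is nontrivial on $S$. If $\ker\chi$ is toral, then so is $B$.
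\end{lemma}

\begin{proof}
Since $\chi(S)=U(1)$, we have $B=S\cdot\ker\chi$. Let $Z$ be the identity component of the centralizer of $\ker\chi$ in $K$. It contains $S$, and it contains any torus containing $\ker\chi$. Hence $\ker\chi$ is a central subgroup of the compact connected group $Z$, and so it lies in every maximal torus of $Z$. A maximal torus of $Z$ containing $S$ therefore contains $B$.
\end{proof}

Let $W\subset V$ be the set of points whose stabilizer contains a closed abelian subgroup which is not toral. The next proposition is the heart of the paper.

\begin{prop}\label{prop_descent}
Suppose that $V$ is connected, $\mu$ is proper and $\mu^{-1}(0)\neq\emptyset$. If $W$ is nonempty, then $W$ meets $\mu^{-1}(0)$.
\end{prop}

\begin{proof}
By the slice theorem, the stabilizer of any point near a given point $y$ is conjugate to a subgroup of the stabilizer of $y$. So the complement of $W$ is open. As $|\mu|^2$ is proper, its restriction to $W$ attains a minimum at some $x\in W$. Put $\xi=\mu(x)$ and suppose that $\xi\neq0$. We shall find points of $W$ at which $|\mu|<|\xi|$.

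\smallskip
\noindent{\it Step 1. Enlarging the subgroup.}
Let $A$ be a non-toral closed abelian subgroup fixing $x$. The gradient of $|\mu|^2$ for an invariant metric is an invariant vector field. Its flow line through $x$ is therefore fixed pointwise by $A$ and stays in $W$. By minimality, the gradient vanishes at $x$. Since $d|\mu|^2=2\,d\langle\mu,\xi\rangle$ at $x$, equation \eqref{moment} gives $\mc X_\xi(x)=0$. Thus the torus
\[
S:=\overline{\exp(\mb R\xi)}
\]
fixes $x$. By equivariance of $\mu$, the group $A$ fixes $\xi$, so it commutes with $S$. Hence $B:=AS$ is a non-toral closed abelian subgroup which fixes both $x$ and $\xi$.

\smallskip
\noindent{\it Step 2. A cross-section.}
This step is the usual symplectic cross-section construction (compare \cite[Theorem 26.7]{GuS}). Put $\mf k_\xi=\ker{\rm ad}_\xi$ and $\mf m=\mf k_\xi^\perp$. Since ${\rm ad}_\xi$ is skew-symmetric, it restricts to an automorphism of $\mf m$. Let $\nu:V\to\mf m$ be the $\mf m$-component of $\mu$, and set
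\[
Y:=\nu^{-1}(0)=\mu^{-1}(\mf k_\xi),\qquad E:=\{\mc X_\eta(x)\ |\ \eta\in\mf m\}.
\]
For $\eta\in\mf m$, equivariance gives $d\nu_x(\mc X_\eta(x))=[\eta,\xi]$. So $d\nu_x$ maps $E$ isomorphically onto $\mf m$. It follows that $Y$ is a submanifold near $x$ and
\begin{equation}\label{split}
T_xV=T_xY\oplus E.
\end{equation}
By \eqref{moment}, the space $T_xY=\ker d\nu_x$ is the symplectic orthogonal of $E$. Together with \eqref{split}, this shows that $Y$ is symplectic near $x$. The group $B$ preserves $Y$ because it fixes $\xi$. Finally, $\mu|_Y$ is $S$-invariant because $S$ acts trivially on $\mf k_\xi$.

\smallskip
\noindent{\it Step 3. A negative weight.}
By the equivariant Darboux theorem, a neighborhood $U$ of $x$ in $Y$ is identified with a ball around $0\in\mb C^n$ on which the compact abelian group $B$ acts diagonally, by characters $\chi_1,\dots,\chi_n$. On $U$ the function $\langle\mu,\xi\rangle$ is a Hamiltonian for the linear flow $\exp(s\xi)$. Hence
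\begin{equation}\label{quadratic}
\langle\mu(z),\xi\rangle=|\xi|^2+\sum_{j=1}^n\lambda_j|z_j|^2,
\end{equation}
where $\lambda_j\in\mb R$ vanishes if $\chi_j$ is trivial on $S$.

Suppose that no $\lambda_j$ is negative. Then $|\mu|\geq|\xi|$ on $U$ by the Cauchy--Schwarz inequality, and hence also on $K\cdot U$. By \eqref{split}, the action map $K\times U\to V$ is a submersion at $(1,x)$, so $K\cdot U$ is a neighborhood of $x$ in $V$. This contradicts Lemma \ref{lemma_min}. We may therefore fix $j$ with $\lambda_j<0$.

\smallskip
\noindent{\it Step 4. Descent.}
Let $D$ be the intersection of $U$ with the $j$-th coordinate axis. It is fixed pointwise by $\ker\chi_j$, which is not toral by Lemma \ref{lemma_kernel}. Thus $D\subset W$.

Since $\chi_j(S)=U(1)$, some element of $S$ acts on $D$ by $-1$. As $\mu|_Y$ is $S$-invariant, the smooth function $\mu|_D$ is even, and so $\mu(z)-\xi=O(|z|^2)$ on $D$. By \eqref{quadratic}, for $z\in D$ we have
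\[
|\mu(z)|^2=|\xi|^2+2\langle\mu(z)-\xi,\xi\rangle+|\mu(z)-\xi|^2=|\xi|^2+2\lambda_j|z|^2+O(|z|^4).
\]
This is less than $|\xi|^2$ for small $z\neq0$, contrary to the choice of $x$. Hence $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_poly}]
The action on $\mu^{-1}(0)$ is free, so $W$ does not meet $\mu^{-1}(0)$. By Proposition \ref{prop_descent}, $W$ is empty. For any prime $p$, every subgroup $(\mb Z_p)^k\subset K$ fixes a point of $V$ by Theorem \ref{smith}, and must therefore be toral. Now apply Theorem \ref{borel}.
\end{proof}

\subsection{The quantum Kirwan map}

We prove Theorem \ref{thma}. Fix homogeneous generators $x_1,\dots,x_r$ as in Theorem \ref{thm_poly}. By the universal coefficient theorem,
\[
H_K^*(V;R)=H^*(BK;R)=R[x_1,\dots,x_r]
\]
for $R=\mb Z$ and for $R=\mb F_p$. The even part of $QH^*(M;R)$ is a commutative unital $R$-algebra. So there is a unique unital $R$-algebra homomorphism $\kappa$ into it with $\kappa(x_i)=\kappa_0(x_i)$, namely
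\begin{equation}\label{def_kappa}
\kappa(x_1^{\gamma_1}\cdots x_r^{\gamma_r}):=\kappa_0(x_1)^{\ast\gamma_1}\ast\cdots\ast\kappa_0(x_r)^{\ast\gamma_r}.
\end{equation}
It preserves degrees. At $q=0$ the product $\ast$ becomes the cup product, for which $\kappa_0$ is multiplicative. Hence $\kappa|_{q=0}=\kappa_0$, and Theorem \ref{thma} follows.\qed

\section{Quantum Steenrod operation}\label{section3}

We record the properties of the operations that we use, in the conventions of \cite{SW}, which are also those of \cite{Xu}. Only operations labelled by classes of even degree will occur, so there are no signs.

\subsection{Classical Steenrod operation}

For a space $X$, the total Steenrod power
\[
\St:H^{\rm even}(X;\mb F_p)\to H^*(X;\mb F_p)[t,\theta]
\]
is a unital ring homomorphism. It is natural in $X$, multiplies degrees by $p$, and satisfies
\begin{equation}\label{frobenius}
\St(b)|_{t=\theta=0}=b^p.
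\end{equation}
The classical operation labelled by $b$ is $\Sigma_b(a)=\St(b)\cup a$. See \cite[Section 1c]{SW} for the normalization.

\subsection{Quantum Steenrod operations following Seidel--Wilkins}

Put
\[
\mc Q:=QH^*(M;\mb F_p)[t,\theta].
\]
To a homogeneous class $b\in H^*(M;\mb F_p)$, Seidel and Wilkins attach a $P[q]$-linear endomorphism $Q\Sigma_b$ of $\mc Q$ of degree $p|b|$. It counts holomorphic spheres $\mb Z_p$-equivariantly, with an input at $0$, an output at $\infty$, and the constraint $b$ at each $p$-th root of unity. The definition is extended to $b\in QH^*(M;\mb F_p)$ term by term, using $Q\Sigma_{q^kb}=q^{pk}Q\Sigma_b$.

\begin{prop}[Seidel--Wilkins]\label{prop_SW}
For $b,c\in QH^{\rm even}(M;\mb F_p)$ and $v\in\mc Q$, the following hold.
\begin{enumerate}
\item $Q\Sigma_{b+c}=Q\Sigma_b+Q\Sigma_c$ and $Q\Sigma_1={\rm id}$.
\item $Q\Sigma_b\circ Q\Sigma_c=Q\Sigma_{b\ast c}$.
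\item $Q\Sigma_b(v)|_{q=0}=\St(b|_{q=0})\cup(v|_{q=0})$.
\item $Q\Sigma_b(v)|_{t=\theta=0}=b^{\ast p}\ast(v|_{t=\theta=0})$.
\end{enumerate}
\end{prop}

See \cite[Sections 1c and 4]{SW}, where (2) is Proposition 4.8. All four statements are also listed in \cite[Properties 2.1]{PS}.

\section{The equivariant quantum Kirwan map}\label{section4}

Fix a prime $p$ and any map $\kappa$ with the properties in Theorem \ref{thma} for $R=\mb F_p$. Write
\[
H:=H^*(BK;\mb F_p)=\mb F_p[x_1,\dots,x_r],\qquad I:=\{0,1,\dots,p-1\}^r.
\]
We use multi-index notation for monomials. The $x^\alpha$ with $\alpha\in I$ form a basis of $H$ over its subring of $p$-th powers. The next lemma deforms this familiar fact.

\begin{lemma}\label{lemma_basis}
The elements $\St(x^\beta)x^\alpha$, with $\beta\in\mb Z_{\geq0}^r$ and $\alpha\in I$, form a basis of $H[t,\theta]$ over $P$.
\end{lemma}

\begin{proof}
Every monomial is uniquely of the form $x^{p\beta+\alpha}$ with $\alpha\in I$. So we can define a $P$-linear endomorphism $\Phi$ of $H[t,\theta]$ by
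\[
\Phi(x^{p\beta+\alpha})=\St(x^\beta)x^\alpha.
\]
The element $\Phi(x^\gamma)-x^\gamma$ is homogeneous of total degree $|x^\gamma|$, and it vanishes at $t=\theta=0$ by \eqref{frobenius}. It is therefore a $P$-linear combination of monomials $x^\delta$ with $|x^\delta|<|x^\gamma|$. Hence $\Phi-{\rm id}$ is locally nilpotent, and $\Phi$ is invertible.
\end{proof}

\begin{defn}\label{defn_keq}
For $\alpha\in I$ put $v_\alpha:=\kappa(x^\alpha)$. Let $\keq:H[t,\theta]\to\mc Q$ be the $P$-linear map given on the basis of Lemma \ref{lemma_basis} by
\[
\keq\big(\St(x^\beta)x^\alpha\big):=Q\Sigma_{\kappa(x^\beta)}(v_\alpha).
\]
Its restriction to $H$ is the map of Theorem \ref{thmb}.
\end{defn}

The basis element and its image both have degree $p|x^\beta|+|x^\alpha|$, so $\keq$ preserves degrees. Moreover, $\St(c)$ and $Q\Sigma_{\kappa(c)}$ are additive in $c$, and every $c\in H$ is a sum of monomials. Therefore
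\begin{equation}\label{formula}
\keq\big(\St(c)x^\alpha\big)=Q\Sigma_{\kappa(c)}(v_\alpha)\qquad\text{for all }c\in H,\ \alpha\in I.
\end{equation}

\subsection{Special values}

\begin{prop}\label{prop_special}
The map $\keq$ satisfies \eqref{special}.
\end{prop}

\begin{proof}
Taking $c=1$ and $\alpha=0$ in \eqref{formula} gives $\keq(1)=Q\Sigma_1(1)=1$. By $P$-linearity, it suffices to check the other two identities on elements $a=\St(c)x^\alpha$. Since $\kappa_0$ is induced by a continuous map $M\to BK$, it commutes with $\St$. Proposition \ref{prop_SW}(3) then gives
\[
\keq(a)|_{q=0}=\St(\kappa_0(c))\cup\kappa_0(x^\alpha)=\kappa_0(a).
\]
By Proposition \ref{prop_SW}(4) and \eqref{frobenius},
\[
\keq(a)|_{t=\theta=0}=\kappa(c)^{\ast p}\ast\kappa(x^\alpha)=\kappa(c^px^\alpha)=\kappa(a|_{t=\theta=0}).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thmb}}\label{section5}

Only \eqref{intertwine} remains. Fix $b\in H$. Both sides are $P$-linear in $a\in H[t,\theta]$, so by Lemma \ref{lemma_basis} we may take $a=\St(c)x^\alpha$ with $c\in H$ and $\alpha\in I$. Then $\Sigma_b(a)=\St(bc)x^\alpha$. Using \eqref{formula}, the multiplicativity of $\kappa$, Proposition \ref{prop_SW}(2), and \eqref{formula} again, we obtain
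\[
\keq(\Sigma_b(a))=Q\Sigma_{\kappa(b)\ast\kappa(c)}(v_\alpha)=Q\Sigma_{\kappa(b)}\big(Q\Sigma_{\kappa(c)}(v_\alpha)\big)=Q\Sigma_{\kappa(b)}(\keq(a)).
\]
Theorem \ref{thmb} is proved.\qed

\subsection{All solutions}

We close by showing that the construction accounts for every pair of maps as in the two theorems.

\begin{prop}\label{prop_all}
Assume Hypotheses \ref{hyp1}--\ref{hyp3}.
\begin{enumerate}
\item The assignment $u_i=\kappa(x_i)$ is a bijection from the maps $\kappa$ as in Theorem \ref{thma} to the tuples of classes $u_i\in QH^{|x_i|}(M;R)$ with $u_i|_{q=0}=\kappa_0(x_i)$.
\item Fix such a $\kappa$ for $R=\mb F_p$. The assignment $v_\alpha=\keq(x^\alpha)$ is a bijection from the maps $\keq$ as in Theorem \ref{thmb} to the families $(v_\alpha)_{\alpha\in I}$, with $v_\alpha\in\mc Q$ of degree $|x^\alpha|$, such that
\[
v_0=1,\qquad v_\alpha|_{q=0}=\kappa_0(x^\alpha),\qquad v_\alpha|_{t=\theta=0}=\kappa(x^\alpha).
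\]
\end{enumerate}
\end{prop}

\begin{proof}
For (1), the inverse is given by \eqref{def_kappa} with $u_i$ in place of $\kappa_0(x_i)$. For (2), equation \eqref{intertwine} with $a=x^\alpha$ and $b=c$ is exactly \eqref{formula}. So the $v_\alpha$ determine $\keq$ by Lemma \ref{lemma_basis}, and they have the listed properties by \eqref{special}. Conversely, any such family can be used in Definition \ref{defn_keq}, because the proofs of \eqref{special} and \eqref{intertwine} used no other property of the $v_\alpha$.
\end{proof}

\begin{rem}
By \cite{Xu}, counting affine vortices gives one of these solutions. It is thus given by our formulas, with $u_i$ and $v_\alpha$ equal to the vortex counts with insertions $x_i$ and $x^\alpha$. Those counts involve only powers of $q^N$, where $N$ is the minimal equivariant Chern number. If $|x_i|<2N$ for all $i$, then degrees force $u_i=\kappa_0(x_i)$, and Xu's $\kappa$ is exactly \eqref{def_kappa}. If moreover $(p-1)\sum_i|x_i|<2N$, then $v_\alpha=\kappa_0(x^\alpha)=\kappa(x^\alpha)$ for all $\alpha\in I$, and Xu's $\keq$ is exactly the map of Definition \ref{defn_keq}.
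\end{rem}

\begin{thebibliography}{BGM17}

\bibitem[BX26]{BX} S. Bai and G. Xu, \emph{Integral Hamiltonian Floer theory: Foundations}, arXiv:2606.15847.

\bibitem[Bor53]{Borel53} A. Borel, \emph{Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts}, Ann. of Math. (2) \textbf{57} (1953), 115--207.

\bibitem[Bor61]{Borel61} A. Borel, \emph{Sous-groupes commutatifs et torsion des groupes de Lie compacts connexes}, T\^ohoku Math. J. (2) \textbf{13} (1961), 216--240.

\bibitem[Bre72]{Bredon} G. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem[BGM17]{BGM} D. Burde, W. Globke, and A. Minchenko, \emph{\'Etale representations for reductive algebraic groups with factors ${\rm Sp}_n$ or ${\rm SO}_n$}, arXiv:1706.08735.

\bibitem[Fuk97]{Fukaya} K. Fukaya, \emph{Morse homotopy and its quantization}, Geometric topology (Athens, GA, 1993), Amer. Math. Soc., 1997, 409--440.

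\bibitem[GS05]{GS} A. R. Gaio and D. Salamon, \emph{Gromov--Witten invariants of symplectic quotients and adiabatic limits}, J. Symplectic Geom. \textbf{3} (2005), 55--159.

\bibitem[GS84]{GuS} V. Guillemin and S. Sternberg, \emph{Symplectic techniques in physics}, Cambridge University Press, 1984.

\bibitem[KN91]{KN} R. Kane and D. Notbohm, \emph{Elementary abelian $p$ subgroups of Lie groups}, Publ. Res. Inst. Math. Sci. \textbf{27} (1991), 801--811.

\bibitem[Kir84]{Kirwan} F. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton University Press, 1984.

\bibitem[Kno02]{Knop} F. Knop, \emph{Convexity of Hamiltonian manifolds}, J. Lie Theory \textbf{12} (2002), 571--582; arXiv:math/0112144.

\bibitem[LLL23]{LLL} S.-C. Lau, N. C. Leung, and Y.-L. L. Li, \emph{Equivariant Lagrangian correspondence and a conjecture of Teleman}, arXiv:2312.13926.

\bibitem[MS04]{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, Amer. Math. Soc., 2004.

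\bibitem[PS26]{PS} D. Pomerleano and P. Seidel, \emph{The quantum connection and its mod $p$ reduction}, arXiv:2606.28256.

\bibitem[PT24]{PT} D. Pomerleano and C. Teleman, \emph{Quantization commutes with reduction again: the quantum GIT conjecture I}, arXiv:2405.20301.

\bibitem[Pop13]{Popov} V. L. Popov, \emph{Some subgroups of the Cremona groups}, Affine algebraic geometry, World Scientific, 2013, 213--242.

\bibitem[RY00]{RY} Z. Reichstein and B. Youssin, \emph{Essential dimensions of algebraic groups and a resolution theorem for $G$-varieties}, with an appendix by J. Koll\'ar and E. Szab\'o, Canad. J. Math. \textbf{52} (2000), 1018--1056.

\bibitem[SW22]{SW} P. Seidel and N. Wilkins, \emph{Covariant constancy of quantum Steenrod operations}, J. Fixed Point Theory Appl. \textbf{24} (2022), Paper No. 52; arXiv:2102.06432.

\bibitem[VX18]{VX} S. Venugopalan and G. Xu, \emph{Local model for the moduli space of affine vortices}, Internat. J. Math. \textbf{29} (2018).

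\bibitem[Wil20]{Wilkins} N. Wilkins, \emph{A construction of the quantum Steenrod squares and their algebraic relations}, Geom. Topol. \textbf{24} (2020), 885--970.

\bibitem[Woo15]{Woodward} C. Woodward, \emph{Quantum Kirwan morphism and Gromov--Witten invariants of quotients I, II, III}, Transform. Groups \textbf{20} (2015).

\bibitem[Xu24a]{Xu_glue} G. Xu, \emph{Gluing affine vortices}, Acta Math. Sin. (Engl. Ser.) \textbf{40} (2024).

\bibitem[Xu24b]{Xu} G. Xu, \emph{Quantum Kirwan map and quantum Steenrod operation}, arXiv:2405.12902.

\bibitem[Zil14]{Ziltener} F. Ziltener, \emph{A quantum Kirwan map: bubbling and Fredholm theory for symplectic vortices over the plane}, Mem. Amer. Math. Soc. \textbf{230} (2014); arXiv:1209.5866.

\end{thebibliography}

\end{document}
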